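\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Tw}{{\rm Tw}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\spin}{{\rm spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{lemmaA}{Lemma A}

\begin{document}

\title[Ribbon concordance as a partial order]
{Ribbon concordance of surface-knots as a partial order \\
via virtual fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ribbon concordance is a partial order, with no infinite descending chains, on the smooth sphere-knots that are fibered or spun. These include all twist-spins. For a surface-knot of any genus whose group is virtually fibered, we prove the same statements up to $h$-cobordism of the exteriors.
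\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper a {\it surface-knot} is a smooth, closed, connected, oriented surface in $S^4$, considered up to isotopy. A {\it sphere-knot} is one of genus zero. A {\it ribbon concordance from $F_1$ to $F_0$} is a smooth submanifold $C\cong F_0\times[0,1]$ of $S^4\times[0,1]$ which joins $F_0\times\{0\}$ to $F_1\times\{1\}$, and on which the height is a Morse function without critical points of index $2$ or $3$. If one exists, we write $F_1\geq F_0$. In that case $F_1$ can be built by placing $n$ trivial spheres beside $F_0$ and joining the pieces by $n$ $1$-handles.

Gordon \cite{Gor} defined this relation for classical knots. He conjectured that it is a partial order, and asked whether every descending chain is eventually constant. Agol \cite{Ago} proved the conjecture; see \cite{AR,BHS} for recent work on chains of fibered knots. For surface-knots, the results we know of are obstructions to $F_1\geq F_0$. They come from knot groups (Cochran \cite{Coc}), quandle cocycle invariants (Carter, Saito and Satoh \cite{CSS}), Alexander ideals (Joseph \cite{Jos}), and Seifert hypersurfaces (Sunukjian \cite{Sun}, Dai and Miller \cite{DM}). Our purpose is to take up Gordon's two questions for surface-knots.

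Call a ribbon concordance an {\it $h$-concordance} if its exterior is an $h$-cobordism between the exteriors of its ends. Call a group {\it virtually fibered} if some subgroup of finite index maps onto $\Z$ with finitely generated kernel. We write $G'$ for the commutator subgroup of $G$.

\begin{theorem}\label{thm11}
Let $F$ be a surface-knot whose group $G$ is virtually fibered. There is an integer $d(F)$ such that, in every chain of ribbon concordances
$$F=F^0\geq F^1\geq F^2\geq\cdots,$$
at most $d(F)$ of the concordances are not $h$-concordances. If $G'$ is finitely generated, we may take $d(F)=\dim H_1(G';\Q)$.
\end{theorem}

Nothing is assumed about the other members of the chain. In particular, if $F\geq F'\geq F$, then both concordances are $h$-concordances (Corollary~\ref{cor35}). The hypothesis holds for fibered sphere-knots, for all spun knots, for the tori studied in \cite{CSS}, and for connected sums of these (Proposition~\ref{prop36}).

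For fibered sphere-knots we can replace $h$-concordance by smooth isotopy. By the {\it closed fiber} we mean the fiber capped off with a $3$-ball.

\begin{theorem}\label{thm12}
Let $K_0$ and $K_1$ be fibered sphere-knots with closed fibers $Y_0$ and $Y_1$. If $K_1\geq K_0$, then $Y_1\cong Y_0\,\#\,k(S^1\times S^2)$ as oriented manifolds for some $k\geq0$. If $k=0$, then $K_0$ and $K_1$ are isotopic.
\end{theorem}

When $K_0$ is trivial, the first assertion is due to Cochran \cite{Coc}. The two theorems lead to the following answer to Gordon's questions.

\begin{theorem}\label{thm13}
On the set of sphere-knots that are fibered or spun, ribbon concordance is a partial order, and it has no infinite strictly descending chain.
\end{theorem}

This set contains the $r$-twist-spin $\tau^rJ$ of every classical knot $J$ for every $r\geq0$. For $r\geq 1$, each twist-spin turns out to be a minimal element (Corollary~\ref{cor52}). This decides ribbon concordance among these knots, which are the main examples of \cite{CSS}.

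Section~\ref{sec2} attaches a module to a ribbon concordance. In Section~\ref{sec3} we show that this module is projective over the fiber group, and deduce Theorem~\ref{thm11}. The use of Novikov rings there follows Ranicki \cite{Ran} and Kochloukova \cite{Koc}. Her work, with Silver's \cite{Sil}, shows that fiberedness of classical knots descends under ribbon concordance. Theorem~\ref{thm12} is proved in Section~\ref{sec4}, apart from one calculation which is placed in the Appendix. Section~\ref{sec5} contains the proof of Theorem~\ref{thm13} and the application to twist-spins.

\begin{remark}\label{rem14}
{\rm We do not settle Gordon's questions for all surface-knots. Even for the trivial sphere-knot $U$, the implication $U\geq K\geq U\Rightarrow K=U$ for arbitrary $K$ is a case of the smooth unknotting problem.

Theorem~\ref{thm11} also has no analogue for arbitrary links. Take a trivial link of two spheres with meridians $a,b$, and a third trivial sphere with meridian $x$. Attach a $1$-handle imposing the relation $b=(xa)x(xa)^{-1}$. The second sphere can be retracted along the handle, so the result is again the trivial link. But $a$ and $b$ generate a proper subgroup of its group $\langle a,x\rangle$. This self-concordance is therefore not an $h$-concordance.}
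\end{remark}

\section{The module of a ribbon concordance}\label{sec2}

We denote the exterior of $F$ by $E(F)$ and its group by $G(F)$. For a subgroup $H$ of a group $G$, put
$$I_H=\ker\bigl(\Z[G/H]\to\Z\bigr),$$
where the map sums the coefficients. This is a left $\Z G$-module, and it vanishes exactly when $H=G$. A {\it square presentation} of a $\Z G$-module $I$ is an exact sequence $(\Z G)^n\to(\Z G)^n\to I\to0$.

We use two results on groups.
\begin{itemize}
\item[(G1)] For any group $G$, a surjective endomorphism of $(\Z G)^n$ is bijective \cite{Kap}.
\item[(G2)] Let $w_1,\dots,w_n\in H*\langle x_1,\dots,x_n\rangle$ have a nonsingular matrix of exponent sums in the $x_j$. Then $H$ embeds in the quotient by $w_1,\dots,w_n$.
\end{itemize}
For residually finite $H$, (G2) follows from the theorem of Gerstenhaber and Rothaus \cite{GR}. The general case is Howie's conjecture, proved in the recent preprint \cite{OAI}. Fibered and spun sphere-knots have residually finite groups, so Theorems~\ref{thm12} and \ref{thm13} do not depend on that preprint.

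Let $C$ be a ribbon concordance from $F_1$ to $F_0$, with exterior $W$. Since $\chi(C)=\chi(F_0)$, it has equally many critical points of index $0$ and $1$, say $n$ of each. As in \cite{Gor,Jos}, $W$ is obtained from $E(F_0)\times[0,1]$ by attaching $n$ $1$-handles and $n$ $2$-handles. Dually, it is obtained from $E(F_1)\times[0,1]$ by attaching $3$- and $4$-handles. Thus $\pi_1W=G(F_1)$. After joining the base points by an arc alongside $C$, we obtain a homomorphism
$$f:G(F_0)\to G(F_1).$$
It sends the meridian to the meridian and the peripheral subgroup onto the peripheral subgroup. Stacking concordances composes these homomorphisms.

\begin{lemma}\label{lem21}
Put $G=G(F_1)$ and $H=f(G(F_0))$.

{\rm (i)} The map $f$ is injective.

{\rm (ii)} The module $I_H$ has a square presentation.

{\rm (iii)} $C$ is an $h$-concordance if and only if $H=G$.
\end{lemma}

\begin{proof}
Put $E_i=E(F_i)$. The handles add $n$ generators and $n$ relators to $G(F_0)$. Since $H_1(W,E_0)=0$, the exponent matrix is invertible, and (i) follows from (G2).

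The chain complex of $(W,E_0)$ with coefficients in $\Z G$ is a single map $\partial:(\Z G)^n\to(\Z G)^n$, from degree $2$ to degree $1$. We have $H_1(W;\Z G)=0$ and $H_0(E_0;\Z G)=\Z[G/H]$. The exact sequence of the pair therefore identifies the cokernel of $\partial$ with $I_H$. This proves (ii).

If $H=G$, then $f$ is an isomorphism and $\partial$ is onto. By (G1), $\partial$ is bijective. Hence $H_*(W,E_0;\Z G)=0$, and duality gives $H_*(W,E_1;\Z G)=0$. Both inclusions $E_i\to W$ are then homotopy equivalences. The converse is clear.
\end{proof}

\section{Chains of ribbon concordances}\label{sec3}

Let $G$ be a virtually fibered surface-knot group with meridian $m$.

\begin{lemma}\label{lem31}
There are a normal subgroup $L$ of finite index in $G$ and a surjection $\chi:L\to\Z$ with finitely generated kernel, with the following property. If $e$ is the order of $m$ in $G/L$, then $\chi(gm^eg^{-1})\neq0$ for all $g\in G$.
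\end{lemma}

\begin{proof}
Passing to a smaller subgroup of finite index keeps the kernel finitely generated, so we may take $L$ normal. Let $\varepsilon:G\to\Z$ be the abelianization. Having a finitely generated kernel is an open condition on rational rays in $H^1(L;\R)$ \cite{BNS}. So $a\chi+\varepsilon|_L$ has a finitely generated kernel for all large integers $a$.

The elements $gm^eg^{-1}$ lie in finitely many conjugacy classes of $L$, and $\varepsilon$ takes the value $e$ on each. For large $a$, the character $a\chi+\varepsilon|_L$ is therefore nonzero on all of them. Divide it by a positive integer to make it surjective.
\end{proof}

We fix such $L$ and $\chi$. If $G'$ is finitely generated, we take $L=G$ and $\chi=\varepsilon$. Put $N=\ker\chi$ and $R=\Z N$, and choose $s\in L$ with $\chi(s)=1$. The {\it Novikov rings} $\Lambda_\pm$ consist of the series $\sum r_is^i$ with $r_i\in R$ and $r_i=0$ for $\pm i\ll0$. Both contain $\Z L$. By a theorem of Kochloukova \cite{Koc}, a square matrix over $\Lambda_\pm$ that has a one-sided inverse is invertible.

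\begin{lemma}\label{lem32}
Let $H$ be a subgroup of $G$ containing $m$.

{\rm (i)} The group $N$ has finitely many orbits on $G/H$, and $I_H$ is finitely generated over $R$.

{\rm (ii)} If $I_H$ has a square presentation over $\Z G$, then it is projective over $R$.
\end{lemma}

\begin{proof}
(i) There are finitely many $L$-orbits. The stabilizer of $gH$ in $L$ contains $gm^eg^{-1}$, on which $\chi$ is nonzero. So each $L$-orbit is a finite union of $N$-orbits. Let $x_1,\dots,x_p$ represent the $N$-orbits, and let $n_1,\dots,n_q$ generate $N$. Then the elements $x_i-x_1$ and $n_jx_1-x_1$ generate $I_H$ over $R$.

(ii) Let $\delta$ be a finite column of generators of $I_H$ over $R$. There are matrices $B_\pm$ over $R$ with $s^{\mp1}\delta=B_\pm\delta$, that is,
$$(1-s^{\pm1}B_\pm)\,\delta=0.$$
A geometric series inverts $1-s^{\pm1}B_\pm$ over $\Lambda_\pm$. Hence $\Lambda_\pm\otimes_{\Z L}I_H=0$.

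Since $L$ has finite index, $I_H$ has a square presentation over $\Z L$. Let it be given by right multiplication by an $r\times r$ matrix $A$. The vanishing above says that $A$ has a left inverse over each of $\Lambda_\pm$, so it is invertible over both. In particular $A$ is injective on $(\Z L)^r$, and
$$0\longrightarrow(\Z L)^r\stackrel{A}{\longrightarrow}(\Z L)^r\longrightarrow I_H\longrightarrow0$$
is a free resolution over $R$.

Let $M$ be any $R$-module. Put $\widehat M=\Hom_R(\Z L,M)$, with $\Z L$ acting by $(xu)(y)=u(yx)$. Then ${\rm Ext}^1_R(I_H,M)$ is the cokernel of left multiplication by $A$ on $\widehat M^{\,r}$. Let $\widehat M_\pm$ consist of the maps that vanish on $Rs^i$ for $\pm i\gg0$. The same formula makes $\widehat M_\pm$ a $\Lambda_\pm$-module, so $A$ acts bijectively on $\widehat M_\pm^{\,r}$. As $\widehat M=\widehat M_++\widehat M_-$, the cokernel is zero. Thus $I_H$ is projective.
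\end{proof}

We need the relative form of the Stallings--Swan theorem, due to Dicks and Dunwoody \cite[Chapter IV]{DD}. For integer coefficients it reads as follows.

\begin{theorem}[\cite{DD}]\label{thm33}
Let a finitely generated group $N$ act on a nonempty set $X$, and suppose that $\ker(\Z X\to\Z)$ is a projective $\Z N$-module. Then $X$ embeds equivariantly in the vertex set of an $N$-tree $T$ such that $N$ acts freely on the edges of $T$ and on the vertices outside $X$.
\end{theorem}

For a subgroup $H$ containing $m$, define
$$d(H)=\dim_\Q\bigl(\Q\otimes_RI_H\bigr).$$
This is finite by Lemma~\ref{lem32}(i). If $H_2\subset H_1$, then $I_{H_2}$ maps onto $I_{H_1}$. Hence
\begin{equation}\label{eq1}
0\leq d(H_1)\leq d(H_2)\leq d(\langle m\rangle).
\end{equation}

\begin{proposition}\label{prop34}
Let $m\in H_2\subset H_1\subset G$, and suppose that $I_{H_1}$ and $I_{H_2}$ have square presentations.

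{\rm (i)} If $d(H_1)=d(H_2)$, then $H_1=H_2$.

{\rm (ii)} If $G'$ is finitely generated, then $G'$ is the free product of $G'\cap H_1$ and a free group of rank $d(H_1)$.
\end{proposition}

\begin{proof}
Let $H$ be $H_1$ or $H_2$. By Lemma~\ref{lem32}, Theorem~\ref{thm33} applies to $X=G/H$. Replace $T$ by the subtree spanned by $X$. Then $T/N$ is finite, because $N$ is finitely generated and $X/N$ is finite.

Suppose that $T$ has $b$ orbits of edges, and $a$ orbits of vertices outside $X$. The module of $1$-chains of $T$ is isomorphic to the module of $0$-chains with coefficient sum zero. This gives an exact sequence
$$0\to I_H\to R^b\to R^a\to0.$$
So $I_H\oplus R^a\cong R^b$ and $d(H)=b-a$.

(i) For large $c$, both $I_{H_1}\oplus R^c$ and $I_{H_2}\oplus R^c$ are free of rank $d(H_1)+c$. By (G1), the surjection $I_{H_2}\to I_{H_1}$ is injective. Its kernel contains $gH_2-H_2$ for every $g\in H_1$, so $H_1=H_2$.

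(ii) Here $N=G'$ acts transitively on $G/H_1$, with stabilizer $G'\cap H_1$. The quotient graph of groups has $a+1$ vertices and $b$ edges. All its groups are trivial except for this one vertex group. The underlying graph has first Betti number $b-a$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm11}$]
Put $d(F)=d(\langle m\rangle)$. Stacking the first $i$ concordances gives a ribbon concordance from $F$ to $F^i$. By Lemma~\ref{lem21}, it identifies $G(F^i)$ with a subgroup $H_i\ni m$ of $G$, and $I_{H_i}$ has a square presentation. These subgroups decrease, and the concordance from $F^i$ to $F^{i+1}$ is an $h$-concordance if and only if $H_i=H_{i+1}$.

By Proposition~\ref{prop34}(i), the integer $d(H_i)$ increases strictly at every other step. By (\ref{eq1}), there are at most $d(F)$ such steps.

If $G'$ is finitely generated, then $G/\langle m\rangle$ is a free transitive $G'$-set. So $I_{\langle m\rangle}$ is the augmentation ideal of $G'$, and $d(F)=\dim H_1(G';\Q)$.
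\end{proof}

\begin{corollary}\label{cor35}
Suppose that $G(F)$ is virtually fibered and $F\geq F'\geq F$. Then both concordances are $h$-concordances. In particular, the exteriors of $F$ and $F'$ are homotopy equivalent relative to their boundaries, and their knot quandles are isomorphic.
\end{corollary}

\begin{proof}
Repeat the two concordances to form an infinite chain, and apply Theorem~\ref{thm11}. The knot quandle is determined by the group, the meridian and the peripheral subgroup, and $f$ preserves all three.
\end{proof}

In this situation the restriction of colorings used in \cite{CSS} is a bijection. So the cocycle invariants $\Phi_\theta$ and $\Omega_\phi$ of $F$ and $F'$ agree with multiplicities, and not only as sets. If $G(F)$ is a good group with trivial Whitehead group, the $s$-cobordism theorem \cite{FQ} shows that $F$ and $F'$ are topologically equivalent.

We end the section with examples. For a classical knot $J$, let $\sigma^rJ$ be the torus of \cite{CSS}, which is obtained from $\tau^rJ$ by attaching a $1$-handle.

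\begin{proposition}\label{prop36}
The following surface-knots have virtually fibered groups.

{\rm (i)} Fibered sphere-knots, and all surface-knots obtained from them by attaching $1$-handles. These include $\tau^rJ$ and $\sigma^rJ$ for $r\geq1$.

{\rm (ii)} The spun knots $\tau^0J$ and the spun tori $\sigma^0J$.

{\rm (iii)} Surface-knots whose group is virtually RFRS and has vanishing first $L^2$-Betti number.

{\rm (iv)} Connected sums of surface-knots with virtually fibered groups.
\end{proposition}

\begin{proof}
(i) A fibered knot has finitely generated commutator subgroup, and a $1$-handle replaces the group by a quotient. The knot $\tau^rJ$ is fibered for $r\geq 1$ by \cite{Zee}.

(ii) The group is that of $J$, and every classical knot exterior is virtually fibered; see \cite{AFW}.

(iii) This is Kielak's theorem \cite{Kie}.

(iv) The group of $F_1\#F_2$ is that of the space $Z$ obtained by gluing $E(F_1)$ and $E(F_2)$ along a meridian circle. Choose $(L_i,\chi_i)$ as in Lemma~\ref{lem31}, with meridians of orders $e_i$. After intersecting each $L_i$ with $\varepsilon^{-1}(e_1e_2\Z)$, we may assume that the two orders are equal. Let $\widetilde E_i$ be the corresponding covers. The character $\chi_1$ takes nonzero values $a_1,\dots,a_p$ on the circles over the meridian. Likewise $\chi_2$ takes nonzero values $b_1,\dots,b_q$.

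Take $q$ copies of $\widetilde E_1$, with characters $b_l\chi_1$, and $p$ copies of $\widetilde E_2$, with characters $a_j\chi_2$. Glue the $j$th circle in the $l$th copy of $\widetilde E_1$ to the $l$th circle in the $j$th copy of $\widetilde E_2$. The result is a connected finite cover of $Z$. Both characters take the value $a_jb_l\neq0$ on the glued circle, so together they extend to a character of this cover. Its kernel acts on the Bass--Serre tree with finite quotient and finitely generated vertex stabilizers. It is therefore finitely generated.
\end{proof}

\section{Fibered sphere-knots}\label{sec4}

Let $Y$ be a closed, connected, oriented $3$-manifold. Let $Y^\circ$ be the complement of the interior of a ball $B$, with base point on $\partial B$. Write
$$Y=P_1\#\cdots\#P_r\#\,l(S^1\times S^2),\qquad \pi=\pi_1Y,$$
where the $P_i$ are irreducible and different from $S^3$. Let $\Mod(Y^\circ)$ be the mapping class group relative to the boundary. The {\it twist} about an embedded $2$-sphere rotates the slices of its collar through a generator of $\pi_1SO(3)$. We use the following facts, which rely on geometrization. See \cite{AFW} for the first, and \cite{McC} and \cite[Section 2]{HW} for the other two.

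\begin{itemize}
\item[(M1)] Each $P_i$ is aspherical or is a linear quotient $S^3/\Gamma$. An isomorphism between the groups of two closed aspherical $3$-manifolds is induced, up to conjugation, by a diffeomorphism.
\item[(M2)] An automorphism of $\pi$ which restricts on each $\pi_1P_i$ to conjugation by an element of $\pi$ is induced by an element of $\Mod(Y^\circ)$.
\item[(M3)] The kernel $\Tw$ of $\Mod(Y^\circ)\to{\rm Aut}(\pi)$ is an elementary abelian $2$-group. It is generated by the twists $t_i$ about the spheres cutting off the $P_i$, and the twists about the nonseparating spheres of the $l$ summands $S^1\times S^2$.
\end{itemize}

A fibered sphere-knot $K$ is the binding of an open book on $S^4$ with page $Y^\circ$. The conjugacy class of its monodromy $h\in\Mod(Y^\circ)$ determines the oriented pair $(S^4,K)$. Hence it determines $K$ up to isotopy, by the disk theorem.

Extend $h$ by the identity over $B$, and let $M_h=E(K)\cup(B\times S^1)$ be its mapping torus. Then $\pi_1M_h=G(K)=\pi\rtimes\Z$. The Wang sequence shows that $1-h_*$ is bijective on $H_1(Y;\Z)$ and on $H_1(Y;\Z_2)$.

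From now on $K_1\geq K_0$ are fibered, with closed fibers $Y_i$ and monodromies $h_i$. We describe $K_1$ by $1$-handles attached to $K_0$ and trivial spheres, and we use the concordance traced out by this description. By Lemma~\ref{lem21} and Proposition~\ref{prop34}(ii),
\begin{equation}\label{eq2}
\pi_1Y_1=f(\pi_1Y_0)*(\text{free group of rank }k).
\end{equation}
By the Kurosh theorem, the irreducible summands $P_i$ of $Y_0$ and $P_i'$ of $Y_1$ can be numbered so that $f(\pi_1P_i)$ is conjugate to $\pi_1P_i'$. Moreover $Y_1$ has exactly $k$ more summands $S^1\times S^2$ than $Y_0$. Let $p_i:\pi_1Y_1\to\pi_1P_i'$ be the projection that kills the other summands. Then $f_i=p_if|_{\pi_1P_i}$ is an isomorphism.

To compare the summands we use the Atiyah--Singer invariant of a Seifert hypersurface, an idea due to Ruberman \cite{Rub}. Let $V$ be a closed oriented $3$-manifold, $\psi:\pi_1V\to\Gamma$ a homomorphism to a finite group, and $1\neq g\in\Gamma$. Some multiple $nV$, $n>0$, bounds a $4$-manifold $Z$ over $\Gamma$. Define $\alpha(V,\psi;g)$ to be $1/n$ times the $g$-signature of the induced $\Gamma$-cover of $Z$.

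This number is well defined \cite{AS}, and it is additive under connected sum. It vanishes if $\psi$ is trivial or if $V=S^1\times S^2$. For $V=S^3/\Gamma$ and $\psi={\rm id}$ it equals, up to a universal sign,
\begin{equation}\label{eq3}
\cot(\theta_1/2)\cot(\theta_2/2),
\end{equation}
where $\theta_1,\theta_2$ are the oriented rotation angles of $g\in SO(4)$.

\begin{lemma}\label{lem41}
Each $f_i$ is induced, up to conjugation, by an orientation-preserving diffeomorphism $P_i\to P_i'$.
\end{lemma}

\begin{proof}
We first build a Seifert hypersurface for $K_1$, as in \cite{Sun,DM}. Take the fiber $Y_0^\circ$, together with disjoint $3$-balls bounded by the trivial spheres. The solid $1$-handles cross their interiors in finitely many disks. Slit the fiber and the balls along these disks, cut the handles there, and reglue compatibly with the orientations.

The result is an embedded $3$-manifold bounded by $K_1$. It is made from punctured copies of $Y_0$ and of $S^3$ by attaching $1$-handles, and its boundary is a sphere. Capping it off therefore gives
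$$V\cong Y_0\,\#\,n(S^1\times S^2)\subset M_{h_1}$$
for some $n$. This hypersurface lifts to the infinite cyclic cover $Y_1\times\R$, where it separates the two ends. The projection $V\to Y_1$ has degree one, and for a suitable lift it induces $f$ on $\pi_1Y_0$.

Let $\psi:\pi_1V\to\pi_1P_i'$ be the composite of this projection with $p_i$. It restricts to $f_i$ on $\pi_1P_i$, and it is trivial on $\pi_1P_j$ for $j\neq i$. Hence $(f_i)_*[P_i]=[P_i']$ in $H_3(\pi_1P_i')$. If $P_i'$ is aspherical, the lemma follows from (M1).

Suppose that $\Gamma=\pi_1P_i'$ is finite. Let $Z$ be the region between $V$ and a distant slice $Y_1\times\{t\}$. Its $\Gamma$-cover lies in a product $\widetilde Y_1\times\R$, so its intersection form is zero. For all $g\neq1$ we obtain
$$\alpha(P_i,f_i;g)=\alpha(V,\psi;g)=\alpha(Y_1,p_i;g)=\alpha(P_i',{\rm id};g).$$
So the two representations $\Gamma\to SO(4)$ that define $P_i$ and $P_i'$ give the same function (\ref{eq3}). By Lemma~A in the Appendix, they are conjugate in $SO(4)$. The conjugating matrix induces the required isometry.
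\end{proof}

It remains to compare the monodromies, and the difficulty lies in the twists. A single twist can change a knot; the twist about $\partial Y^\circ$, for instance, performs the Gluck construction. We detect twists by spin bordism. The role of the Sylow $2$-subgroups below goes back to Hendriks \cite{Hen}.

Let $h\in\Mod(Y^\circ)$ be such that $1-h_*$ is bijective on $H_1(Y;\Z_2)$. Then $Y$ has a unique $h$-invariant spin structure. Give $M_h$ the spin structure that restricts to this one on $Y$ and that extends from $B\times S^1$ to $B\times D^2$. For $G=\pi\rtimes_{h_*}\Z$ we obtain a class $[M_h]\in\Omega_4^{\spin}(BG)$.

\begin{proposition}\label{prop42}
Let $h$ be as above, and let $h'\in\Mod(Y^\circ)$ induce the same automorphism of $\pi$. If $[M_h]=[M_{h'}]$ in $\Omega_4^{\spin}(BG)$, then $h$ and $h'$ are conjugate.
\end{proposition}

\begin{proof}
Write $h'=th$ with $t\in\Tw$. We write $\Tw$ additively, with $h$ acting by conjugation. Conjugating $h'$ by $u\in\Tw$ replaces $t$ by $t+(1-h)u$ and does not change $[M_{h'}]$. So we must show that $t\in(1-h)\Tw$.

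\smallskip
\underline{Step 1. Nonseparating spheres.}
The twist about a sphere $S$ changes every spin structure on $Y$ by the class dual to $S$. This defines an $h$-equivariant homomorphism $\omega:\Tw\to H^1(Y;\Z_2)$. By (M3), its kernel $\Tw_0$ is generated by the $t_i$. The map $1-h$ is injective on the finite invariant subspace $\omega(\Tw)$, and hence bijective on it. We may therefore assume that $t\in\Tw_0$.

\smallskip
\underline{Step 2. The homology of $\pi$.}
The map $h_*$ permutes the subspaces $H_1(P_i;\Z_2)$ of $H_1(Y;\Z_2)$. None of them has dimension one, since otherwise the sum of the generators over an orbit would be a nonzero fixed vector.

Suppose that $P_i=S^3/\Gamma$. A Sylow $2$-subgroup of $\Gamma$ is cyclic or generalized quaternion. If it were cyclic and nontrivial, then $\Gamma$ would have a normal $2$-complement, and $H_1(P_i;\Z_2)$ would have dimension one. So either $\Gamma$ has odd order, in which case $P_i$ is a lens space, or its Sylow $2$-subgroups are generalized quaternion.

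For $n\geq2$, the group $H_n(\pi)$ is the direct sum of the groups $H_n(\pi_1P_i)$. It follows that $H_4(\pi;\Z)=0$. It also follows that $H_3(\pi;\Z_2)$ has as a basis the classes $[P_i]$ of the summands that are not lens spaces.

In the Atiyah--Hirzebruch spectral sequence for spin bordism, the only differential into $E_{3,1}$ is
$$d_2:H_5(\,\cdot\,;\Z)\to H_3(\,\cdot\,;\Z_2).$$
It is reduction modulo $2$ followed by the dual of $Sq^2$ \cite{Tei}. We claim that it vanishes for $\pi$.

This is clear for aspherical summands and for summands of odd order. For a generalized quaternion group, $H^3$ with $\Z_2$ coefficients is spanned by products of classes of degree one, and all such products of degree at least four vanish. So $Sq^2$ is zero on $H^3$. The same holds for $\Gamma$, since restriction to a Sylow subgroup is injective. This proves the claim.

Because $H_4(\pi;\Z)=0$, the Wang sequence shows that $H_5(\pi;\Z)\to H_5(G;\Z)$ is onto. Hence $d_2$ vanishes for $G$ as well. For both groups, $E^\infty_{3,1}$ is thus a subgroup of $H_3(\,\cdot\,;\Z_2)$.

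\smallskip
\underline{Step 3. Separating spheres.}
Each $u\in\Tw_0$ preserves the $h$-invariant spin structure of $Y$. Extend that structure over $M_u$ so that it bounds on $B\times S^1$. Map $M_u$ to $B\pi$ by the projection $\pi_1M_u=\pi\times\Z\to\pi$. This defines $\mu(u)\in\Omega_4^{\spin}(B\pi)$.

The map $\mu$ is $h$-equivariant. The $Y$-bundles over a pair of pants show that $\mu$ is additive and that
\begin{equation}\label{eq4}
[M_{uh}]=[M_h]+\mu(u)\quad\text{in }\Omega_4^{\spin}(BG).
\end{equation}

To compute $\mu(t_i)$, write $Y=P_i\#Q$ with $B\subset Q$. Consider the cobordism from $P_i\sqcup Q$ to $Y$ given by a $1$-handle $D^1\times D^3$. The twist $t_i$ extends over it by rotating the slices $D^3$, and the extension is the identity on $P_i\sqcup Q$. Its mapping torus is a bordism from $M_{t_i}$ to $(P_i\times S^1)\sqcup(Q\times S^1)$.

The rotation is nontrivial in $\pi_1SO(3)$, so the two circles carry different spin structures. The one on $Q\times S^1$ bounds, and $Q\times S^1$ is null-bordant over $\pi$. Thus $\mu(t_i)$ is the product of $P_i$ with the nonbounding circle. This class has filtration $3$, and its image in $E^\infty_{3,1}$ is $[P_i]$.

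We obtain an equivariant homomorphism
$$\bar\mu:\Tw_0\to H_3(\pi;\Z_2),\qquad \bar\mu(t_i)=[P_i].$$
If $P_i$ is a lens space, it has a circle action that fixes a circle and turns its normal planes once. This action isotopes $t_i$ to the identity. The remaining $t_i$ are sent to a basis. Hence $\bar\mu$ is an isomorphism.

By (\ref{eq4}) and the hypothesis, $\mu(t)$ vanishes in $\Omega_4^{\spin}(BG)$. By Step 2, $\bar\mu(t)$ vanishes in $H_3(G;\Z_2)$. The Wang sequence then gives $\bar\mu(t)\in(1-h_*)H_3(\pi;\Z_2)$. Therefore $t\in(1-h)\Tw_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm12}$]
The first assertion follows from (\ref{eq2}) and Lemma~\ref{lem41}.

Suppose that $k=0$, so that $f$ is an isomorphism. The diffeomorphisms of Lemma~\ref{lem41} combine to give an orientation-preserving diffeomorphism $g:Y_0^\circ\to Y_1^\circ$. The automorphism $g_*^{-1}f$ is a conjugation on each $\pi_1P_i$. By (M2), we can change $g$ so that $g_*=f$ on $\pi_1Y_0$.

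Put $h'=g^{-1}h_1g$. Since $f$ preserves meridians, $h'$ and $h_0$ induce the same automorphism of $\pi_1Y_0$. The resulting identification of $\pi_1M_{h'}$ with $\pi_1M_{h_0}$ is the one given by $f$.

Let $W$ be the exterior of the concordance. The spin structure of $S^4\times[0,1]$ bounds on each meridian circle. It extends from $W$ over $W\cup(B\times S^1\times[0,1])$. This $5$-manifold has fundamental group $G(K_1)$, and it is a spin bordism from $M_{h_0}$ to $M_{h_1}\cong M_{h'}$. By Proposition~\ref{prop42}, $h_0$ and $h'$ are conjugate. Hence $K_0=K_1$.
\end{proof}

\section{Twist-spins}\label{sec5}

For a classical knot $J$, let $-J^*$ be its mirror image with the reversed orientation.

\begin{lemma}\label{lem51}
If there is an isomorphism $G(J)\to G(J')$ sending the meridian to the meridian, then $\tau^0J=\tau^0J'$.
\end{lemma}

\begin{proof}
The spun knot is the boundary of $(\text{knotted arc})\times D^2$ in $\partial(B^3\times D^2)$. Reflecting both factors shows that $\tau^0J=\tau^0(-J^*)$. Spinning also commutes with connected sum. So it suffices to show that the prime summands of $J$ and $J'$ agree up to the operation $J\mapsto-J^*$. The case of the trivial knot is clear.

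For a prime knot, the centralizer of the meridian is the peripheral subgroup \cite{Sim}. For a composite knot it is nonabelian. So if $J$ is prime, then $J'$ is prime, and the isomorphism sends the longitude to the longitude or to its inverse. By Waldhausen's theorem, $J'=J$ or $J'=-J^*$.

If $J$ is composite, Johannson's theorem shows that the isomorphism preserves the splitting along the JSJ tori; see \cite{AFW} for both theorems. The outermost piece is a composing space, and its group is the centralizer of the meridian. The isomorphism therefore preserves this piece and matches the branches attached to it. These branches are the exteriors of the prime summands. After conjugating by elements that centralize the meridian, we can apply the prime case to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm13}$]
Let $K_0$ and $K_1$ be fibered or spun, and suppose that there is an $h$-concordance from $K_1$ to $K_0$. We claim that $K_0=K_1$.

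If both are spun, this is Lemma~\ref{lem51}. Otherwise one of them is fibered, so both groups have finitely generated commutator subgroups. A classical knot with this property is fibered, by Stallings' theorem, and then so is its spin. Thus both knots are fibered. Since $f$ is an isomorphism, we have $k=0$ in Theorem~\ref{thm12}, and the claim follows.

By Proposition~\ref{prop36} and Theorem~\ref{thm11}, a descending chain of such knots starting at $K$ therefore has at most $d(K)$ strict steps. Two distinct knots with $K\geq K'\geq K$ would give a chain with infinitely many strict steps. So the relation is antisymmetric. It is evidently reflexive and transitive.
\end{proof}

\begin{corollary}\label{cor52}
Let $J$ be any classical knot, and let $r\geq1$.

{\rm (i)} Every ribbon concordance from $\tau^rJ$ is an $h$-concordance.

{\rm (ii)} If $K$ is fibered or spun, then $\tau^rJ\geq K$ if and only if $K=\tau^rJ$.

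{\rm (iii)} The knot $\tau^rJ$ is ribbon concordant to its reverse $-\tau^rJ$ if and only if the two are isotopic.
\end{corollary}

\begin{proof}
The closed fiber of $\tau^rJ$ is the $r$-fold cyclic branched cover of $J$ \cite{Zee}. This manifold contains no nonseparating sphere \cite{Plo}, so its group has no free factor $\Z$. Now (i) follows from Proposition~\ref{prop34}(ii) and Lemma~\ref{lem21}. Assertion (ii) follows from (i) and the claim in the preceding proof, and (iii) is a special case of (ii).
\end{proof}

For example, let $T(2,q)$ be the $(2,q)$-torus knot, with $q\geq3$ odd. The closed fibers of $\pm\tau^2T(2,q)$ are the lens space $L(q,1)$ with its two orientations. These oriented manifolds are pairwise distinct. So no two of the knots $\pm\tau^2T(2,q)$ are comparable. The cocycle invariants in \cite[Corollary 2.1]{CSS} detect this for prime $q$, and for the reverse only when $q\equiv3$ (mod $4$).

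\section*{Appendix}

The lemma below is a three-dimensional form of the rigidity of the signature defect found by Atiyah and Bott \cite{AB}. We include a direct proof that covers groups of even order.

\begin{lemmaA}
Let $\lambda,\lambda':\Gamma\to SO(4)$ be representations of a finite group, both acting freely on $S^3$. If they give the same value of {\rm (\ref{eq3})} at every $g\neq1$, then they are conjugate in $SO(4)$.
\end{lemmaA}

\begin{proof}
We first compare traces. An element of order $2$ acts as $-1$ in both representations. Let $g$ have order $p>2$. Write the angles of $\lambda(g)$ as $2\pi a/p$, $2\pi b/p$, and those of $\lambda'(g)$ as $2\pi a'/p$, $2\pi b'/p$. Here $a,b,a',b'$ are units modulo $p$. The hypothesis, applied to the powers of $g$, gives
$$\frac{(1+x^a)(1+x^b)}{(1-x^a)(1-x^b)}=\frac{(1+x^{a'})(1+x^{b'})}{(1-x^{a'})(1-x^{b'})}$$
for every $p$th root of unity $x\neq1$. Clearing denominators, we obtain
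$$(x^a+x^b)(1+x^{a'+b'})=(x^{a'}+x^{b'})(1+x^{a+b}).$$
This also holds at $x=1$, so it is an identity in $\Z[x]/(x^p-1)$. Hence the multi-sets
$$\{a,\ b,\ a+a'+b',\ b+a'+b'\}\quad\text{and}\quad\{a',\ b',\ a'+a+b,\ b'+a+b\}$$
agree modulo $p$. Note that $2a$ and $2b$ are nonzero modulo $p$. After possibly exchanging $a'$ and $b'$, there are two cases.

\underline{Case 1.} Suppose that $a=a'$. Cancelling common terms leaves $\{b,\,2a+b'\}=\{b',\,2a+b\}$. Hence $b'=b$.

\underline{Case 2.} Suppose that $a=a'+a+b$, that is, $a'=-b$. Cancelling common terms leaves $\{b,\,a-b+b'\}=\{-b,\,a+b+b'\}$. Hence $b'=-a$.

In both cases $\lambda(g)$ and $\lambda'(g)$ have the same trace. So $\lambda$ and $\lambda'$ are conjugate in $O(4)$.

Conjugation by a matrix of determinant $-1$ changes the sign of (\ref{eq3}), and (\ref{eq3}) is nonzero on elements of order greater than $2$. If $\Gamma$ has such an element, the conjugating matrix must lie in $SO(4)$. If it has none, then $\Gamma$ acts by $\pm1$, and $\lambda=\lambda'$.
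\end{proof}

\end{document}
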